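\documentclass[11pt]{amsart}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Prob}{\operatorname{Prob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
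\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Lower bounds for the volume of amoebas without a parity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14T90, 14M25; Secondary 32A60, 52A39, 55M20}
\keywords{Amoeba, coamoeba, Newton polytope, mixed volume, complete intersection, mixed subdivision, Morse index}

\begin{document}

\begin{abstract}
Let $V\subset(\C^*)^{2k}$ be a smooth complete intersection of dimension $k$ with Newton polytopes $\Delta_1,\dots,\Delta_k$. Nisse proved that the coamoeba of $V$, counted with multiplicity, has volume at least $\pi^{2k}$, so that $\Vol(\A(V))\ge\pi^{2k}/\MV(\Delta_1,\dots,\Delta_k,-\Delta_1,\dots,-\Delta_k)$, for curves whose polygon is not centrally symmetric, for towers of such curves, and under a parity condition. We extend his theorem on curves to every dimension. The same sharp bounds hold for all polytopes in general position with nonzero mixed asymmetry, and in particular for almost all supports. For irreducible varieties and polytopes without parallel edges we determine the equality case. For nondegenerate complete intersections of arbitrary degrees in $\PP^{2k}$, whose polytopes are not in general position, we prove both bounds with a loss which is exponential in $k$ and independent of the degrees. For the coamoeba an exponential loss is necessary: the bound $\pi^{2k}$ already fails for quadric surfaces in $\PP^4$.
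\end{abstract}

\maketitle

\section{Introduction}

\subsection{Amoebas, coamoebas and their volumes}

The amoeba $\A(V)\subset\R^n$ and the coamoeba $\Arg(V)\subset\T^n=(\R/2\pi\Z)^n$ of a variety $V\subset(\C^*)^n$ are its images under $\Log(z)=(\log|z_i|)_i$ and $\Arg(z)=(\arg z_i)_i$. In this paper $V$ has pure dimension $k$ and $n=2k$. Let $N(x)$ and $N_{\Arg}(\theta)$ be the numbers of points in the fibres of these two maps on $V$, and let $N_\pi(\theta)$ count the points of $V$ with argument $\theta$ modulo $\pi$. By [Mik, Corollary 5], the three integrals
\[
\int_{\R^{2k}}N=\int_{\T^{2k}}N_{\Arg}=\int_{[0,\pi)^{2k}}N_\pi
\]
agree. Their value $\M(V)$ is called the multivolume of the coamoeba.

We call $V=\{f_1=\dots=f_k=0\}$ a smooth complete intersection if the differentials of the Laurent polynomials $f_j$ are independent along $V$. It is nondegenerate if the same holds for every initial system. With $\Delta_j$ the Newton polytope of $f_j$, put
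\[
M_\pm(V)=\MV(\Delta_1,\dots,\Delta_k,\pm\Delta_1,\dots,\pm\Delta_k),\qquad\text{where }\MV(P,\dots,P)=(2k)!\Vol(P).
\]
Mikhalkin [Mik, Theorem 1 and Proposition 2] showed that $N\le M_-(V)$ and $N_\pi\le M_+(V)$ almost everywhere. As observed by Nisse [Ni1, Theorem A], this gives
\begin{equation}\label{eq:basic}
\Vol(\A(V))\ \ge\ \M(V)/M_-(V).
\end{equation}

\subsection{What is known about lower bounds?}

Most work on the volume of amoebas concerns upper bounds; see [PR], [Mik], [Ni2]. In the other direction, generic $k$-planes have $\M(V)=\pi^{2k}$, by results of Nisse and Passare and of Johansson; see [Mik, Proposition 8]. Nisse [Ni1, Theorems B, C and D] proved the inequalities
\begin{equation}\label{eq:goal}
\M(V)\ge\pi^{2k},\qquad\Vol(\A(V))\ge\frac{\pi^{2k}}{M_-(V)}
\end{equation}
in three cases: for smooth curves whose Newton polygon is not centrally symmetric, for nondegenerate $V$ with $M_+(V)$ odd, and for smooth towers of fibrations by such curves. These are the best lower bounds that we know of. For $k\ge2$ they do not apply to full-dimensional polytopes with $M_+(V)$ even, for instance to a generic complete intersection in $\PP^{2k}$ of even degree. Two problems are raised in [Ni1, Section 9]: for which polytopes $\M(V)\ge\pi^{2k}$ holds, and when the second inequality of \eqref{eq:goal} is an equality.

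\subsection{Polytopes in general position}

\begin{definition}\label{def:gp}
Lattice polytopes $\Delta_1,\dots,\Delta_k\subset\R^{2k}$, each of dimension at least two, are in \emph{general position} if, for every choice of two nonparallel edges in each $\Delta_j$, the $2k$ edge directions are linearly independent.
\end{definition}

For $k=1$ every polygon is in general position. We now define the analogue of the failure of central symmetry. For an oriented lattice polygon $F\subset\R^{2k}$ and a primitive vector $\ell$, let $a_\ell(F)$ be the integer such that the edge vectors of $\partial F$ parallel to $\ell$ add up to $a_\ell(F)\ell$. Lifting the $\Delta_j$ by generic linear functions gives a mixed subdivision of $\Delta_1+\dots+\Delta_k$ into cells $F_1+\dots+F_k$, where $F_j$ is a face of $\Delta_j$ and $\sum\dim F_j=2k$ [HS]. Call a cell \emph{polygonal} if all the $F_j$ are polygons, and orient these so that their direct sum is positively oriented.

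\begin{definition}\label{def:asym}
The \emph{mixed asymmetry} of polytopes in general position, in the primitive directions $\ell_1,\dots,\ell_k$, is the integer
\[
a(\ell_1,\dots,\ell_k)=\sum_{\text{polygonal cells}}a_{\ell_1}(F_1)\cdots a_{\ell_k}(F_k).
\]
The tuple $(\Delta_1,\dots,\Delta_k)$ is \emph{asymmetric} if one of these integers is nonzero.
\end{definition}

The mixed asymmetry does not depend on the subdivision (Lemma \ref{lem:kappa}). A single polygon in $\R^2$ is asymmetric exactly when it is not centrally symmetric.

\begin{theoremA}
Let $\Delta_1,\dots,\Delta_k\subset\R^{2k}$ be in general position.

\emph{(a)} If the tuple is asymmetric, then every smooth complete intersection $V$ with these Newton polytopes satisfies
\[
\M(V)\ge\pi^{2k}\qquad\text{and}\qquad\Vol(\A(V))\ge\frac{\pi^{2k}}{M_-(V)}.
\]

\emph{(b)} The tuple is asymmetric if no $\Delta_j$ has two parallel edges. It is also asymmetric if $M_+$ is odd.
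\end{theoremA}

For $k=1$ this is the inequality of [Ni1, Theorem B]. For every $k$ it applies to almost all supports, in the following sense. Fix the number of monomials of each $f_j$, at least three, and draw the exponents independently and uniformly from $\{1,\dots,R\}^{2k}$. Choosing two different pairs of exponents in each $f_j$ gives $2k$ differences, whose determinant is a nonzero polynomial in the exponents. With probability $1-O(1/R)$ none of these determinants vanishes. The polytopes are then in general position and have no parallel edges, so \eqref{eq:goal} holds for every smooth complete intersection with these polytopes.

The bounds are sharp. The next theorem proves [Ni1, Conjecture 9.1] for irreducible varieties with such polytopes.

\begin{theoremB}
Let $V$ be an irreducible smooth complete intersection whose Newton polytopes are in general position, none of them having two parallel edges. Then $\Vol(\A(V))=\pi^{2k}/M_-(V)$ if and only if every $f_j$ is a trinomial. In that case $V$ is the pullback by an isogeny of a product of $k$ trinomial curves.
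\end{theoremB}

Both proofs rest on a formula which expresses the signed number of points in a fibre of $\Arg|_V$ as a sum of products of sawtooth functions (Proposition \ref{prop:degree}), and on a sharp $L^1$ inequality for such sums (Lemma \ref{lem:saw}).

\subsection{Varieties of arbitrary degree}

For $k\ge2$, homothetic polytopes are not in general position, and dense polynomials need another method. Let $\overline V$ be the closure of $V$ in $\PP^{2k}$. We say that $V$ is \emph{small at infinity} if, for every torus orbit $O\subset\PP^{2k}$ other than the open one, $\overline V\cap O$ is empty or has dimension less than $\frac12\dim O$. This holds for nondegenerate complete intersections whose Newton polytopes are multiples of the standard simplex, since $\overline V\cap O$ then has codimension at least $k$ in $O$.

\begin{theoremC}
Put $c_k=(2\pi)^{2k}/30^{2k+1}$. Let $V\subset(\C^*)^{2k}$ be a variety of pure dimension $k$ and degree $d\ge1$ which is small at infinity. Then
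\[
\M(V)\ge\Vol(\Arg(V))\ge c_k\qquad\text{and}\qquad\Vol(\A(V))\ge\frac{c_k}{\binom{2k}k d^2}.
\]
In particular $\Vol(\A(V))\ge c_k/M_-(V)$ for every nondegenerate smooth complete intersection whose Newton polytopes are positive multiples of one $2k$-dimensional lattice simplex.
\end{theoremC}

Here the coamoeba is measured without multiplicity, and $V$ need not be smooth or a complete intersection. The product of the curves $1+z_{2j-1}^{d_j}+z_{2j}^{d_j}=0$ is small at infinity and has degree $d=\prod d_j$, and its amoeba has volume $\pi^{2k}/(2^kd^2)$ by [Ni1, Proposition 4.6]. So Theorem C determines the least volume of an amoeba in every degree, up to a factor $C^k$ with $C$ an absolute constant.

In view of Theorem A and of the case of odd degrees, one might expect that $c_k$ can be replaced by $\pi^{2k}$. For the coamoeba this is false in every dimension $k\ge2$.

\begin{theoremD}
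Let $V_\varepsilon\subset(\C^*)^4$ be the quadric surface with homogeneous equations
\[
\varepsilon z_0+z_1+z_2+z_3=0,\qquad z_0^2+z_1^2+z_2^2+z_3^2+z_4^2=0 .
\]
As $\varepsilon\to0^+$,
\[
\M(V_\varepsilon)=\pi^4-\big(6\pi(2\sqrt3-\pi)+o(1)\big)\,\varepsilon^2\log\frac1\varepsilon\ <\ \pi^4 .
\]
Consequently there is $\gamma<1$ such that, for every $k\ge2$, some nondegenerate smooth complete intersection of hyperplanes and quadrics in $\PP^{2k}$, of dimension $k$ and with all coefficients nonzero, has $\M(V)\le\gamma^k\pi^{2k}$.
\end{theoremD}

\subsection{Organisation}

Section \ref{sec:poly} studies the mixed asymmetry. Section \ref{sec:bound} proves Theorem A, and Section \ref{sec:equality} proves Theorem B. Sections \ref{sec:proj} and \ref{sec:quadric} prove Theorems C and D, and are independent of Sections \ref{sec:poly} to \ref{sec:equality}. Section \ref{sec:open} gives an example and the open problems. We use several times that $\M(V)$ and $M_-(V)\Vol(\A(V))$ are invariant under pullback by isogenies and multiplicative under products [Ni1, Lemmas 3.6 and 3.7].

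\section{Mixed subdivisions and the mixed asymmetry}\label{sec:poly}

In Sections \ref{sec:poly} to \ref{sec:equality} the polytopes are in general position. For every edge direction we fix a primitive vector $\ell$, and we orient all the edges with this direction by $\ell$. The lattice length of an edge $e$ is denoted by $|e|$.

Let $G_j$ be the union of the edges of $\Delta_j$. Put $\Delta=\sum\Delta_j$ and $Y=\prod\Delta_j$, and let $Y'\subset Y$ consist of the points $(p_1,\dots,p_k)$ with $p_j\in G_j$ for some $j$. The homology of $(\Delta_j,G_j)$ is free and concentrated in degree two, so the K\"unneth formula gives
\[
H_{2k}(Y,Y')=\bigotimes_jH_2(\Delta_j,G_j)=\bigotimes_jH_1(G_j).
\]
Define an element $\kappa$ of this group, and integers $\kappa(e_1,\dots,e_k)$ indexed by edges $e_j$ of $\Delta_j$, by
\[
\kappa=\sum_{\text{polygonal cells}}\partial F_1\otimes\dots\otimes\partial F_k=\sum\kappa(e_1,\dots,e_k)\,e_1\otimes\dots\otimes e_k .
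\]
By Definition \ref{def:asym},
\begin{equation}\label{eq:a}
a(\ell_1,\dots,\ell_k)=\sum_{e_j\parallel\ell_j}\kappa(e_1,\dots,e_k)\,|e_1|\cdots|e_k| .
\end{equation}

\begin{lemma}\label{lem:kappa}
Every continuous section $\mu:\Delta\to Y$ of the sum map $Y\to\Delta$ satisfies $\mu(\partial\Delta)\subset Y'$ and $\mu_*[\Delta,\partial\Delta]=\kappa$. In particular $\kappa$ does not depend on the subdivision.
\end{lemma}

The integers $\kappa(e_1,\dots,e_k)$ are thus analogues, with edges in place of vertices, of the combinatorial coefficients of Gelfond and Khovanskii [GK].

\begin{proof}
Let $p\in\partial\Delta$, and let $w\neq0$ be a linear function whose maximum on $\Delta$ is attained at $p$. If $p=\sum p_j$ with $p_j\in\Delta_j$, then $p_j$ lies in the face $\Delta_j^w$ where $w$ is maximal. If each of these faces had two nonparallel edges, $w$ would vanish on $2k$ independent vectors. So some $\Delta_j^w$ lies in $G_j$, and $(p_j)_j\in Y'$. Convex combinations of sections are sections, so all sections are homotopic as maps of pairs.

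The subdivision given by generic linear functions $y_j$ comes from the section which sends $p$ to the decomposition $p=\sum p_j$ minimising $\sum y_j(p_j)$. This section is continuous and maps each cell $F_1+\dots+F_k$ affinely onto $F_1\times\dots\times F_k$. If the cell is not polygonal, some $F_j$ has dimension at most one, and the image lies in $Y'$. The polygonal cells contribute $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem A(b)]
For an oriented edge $[v,v']$ put $\omega([v,v'])=v\wedge v'\in\Lambda^2\Z^{2k}$. Then $\omega(\partial F)$ is twice the area bivector of the polygon $F$. The coefficient of $\lambda_1^2\cdots\lambda_k^2$ in $\Vol(\sum\lambda_j\Delta_j)$ is $M_+/2^k$, and it is also the total volume of the polygonal cells [HS]. Identifying $\Lambda^{2k}\Z^{2k}$ with $\Z$, we obtain
\begin{equation}\label{eq:Mplus}
M_+=\sum_{\text{polygonal cells}}\omega(\partial F_1)\wedge\dots\wedge\omega(\partial F_k)=\sum\kappa(e_1,\dots,e_k)\,\omega(e_1)\wedge\dots\wedge\omega(e_k).
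\end{equation}
By general position and the monotonicity of mixed volumes, $M_+>0$. Hence $\kappa\neq0$. If there are no parallel edges, the sum \eqref{eq:a} has at most one term, so the tuple is asymmetric.

For the second assertion, let $q(u)\in\Lambda^2\Z^{2k}$ have coordinates $u_iu_{i'}$, $i<i'$. Modulo $2$ we have $v\wedge v'\equiv q(v)+q(v')+q(v'-v)$ and $q(m\ell)\equiv m\,q(\ell)$, so that $\omega(\partial F)\equiv\sum_\ell a_\ell(F)q(\ell)$. By \eqref{eq:Mplus}, $M_+\equiv\sum a(\ell_1,\dots,\ell_k)\,q(\ell_1)\wedge\dots\wedge q(\ell_k)$. If $M_+$ is odd, so is some $a(\ell_1,\dots,\ell_k)$.
\end{proof}

\section{General position: the coamoeba bound}\label{sec:bound}

\subsection{The signed count of a fibre}

Let $B(t)=t-\lfloor t\rfloor-\frac12$, a function on $\R/\Z$ with mean zero. Let $e=[v,v+|e|\ell]$ be an edge of $\Delta_j$. The terms of $f_j$ with exponents in $e$ add up to $cz^v\prod_{i=1}^{|e|}(1-z^\ell/\zeta_i)$, with $c,\zeta_i\in\C^*$. Put
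\[
s_e(\theta)=\sum_{i=1}^{|e|}B\Big(\frac{\langle\ell,\theta\rangle-\arg\zeta_i}{2\pi}\Big).
\]
For $0<t<1$, the argument of $1-re^{2\pi it}$ changes by $2\pi B(t)$ as $r$ goes from $0$ to $\infty$. So, for almost every $\theta$, the argument of this edge polynomial changes by $2\pi s_e(\theta)$ when $\Arg z=\theta$ is fixed and $|z^\ell|$ goes from $0$ to $\infty$.

\begin{proposition}\label{prop:degree}
Let $V$ be a smooth complete intersection with Newton polytopes in general position, and put
\[
D(\theta)=\sum\kappa(e_1,\dots,e_k)\,s_{e_1}(\theta)\cdots s_{e_k}(\theta).
\]
For almost every $\theta$, $D(\theta)$ is the number of points of $V$ with argument $\theta$, counted with signs. In particular $N_{\Arg}\ge|D|$ almost everywhere.
\end{proposition}

For curves, $D$ is, up to sign, the index map of Johansson [Jo]; see also [Fo, Section 3].

\begin{proof}
For $x\in\R^{2k}$ and $\alpha\in\Delta_j\cap\Z^{2k}$ put $u_{j\alpha}(x)=e^{\langle\alpha,x\rangle}/\sum_\beta e^{\langle\beta,x\rangle}$, the sum being over $\Delta_j\cap\Z^{2k}$, and let $\mu_j(x)=\sum_\alpha u_{j\alpha}(x)\alpha$ be the moment map. The moment map identifies the nonnegative part of a projective toric variety with its polytope, orbit closures corresponding to faces [Fu, Section 4.2]. Applied to $\Delta_j$, this shows that there is a continuous function $\varphi_j:\Delta_j\to\C$, depending on $\theta$, with
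\[
\varphi_j(\mu_j(x))=f_j(e^{x+i\theta})\Big/\sum_\beta e^{\langle\beta,x\rangle},
\]
and that on each face $\varphi_j$ is given in the same way by the terms of $f_j$ on that face. Applied to the Segre embedding, it shows that $\sum\mu_j$ is a diffeomorphism of $\R^{2k}$ onto the interior of $\Delta$, and that $\sum\mu_j(x)\mapsto(\mu_j(x))_j$ extends to a continuous section $\mu:\Delta\to Y$.

For almost every $\theta$, no $\varphi_j$ vanishes on $G_j$. Then $\varphi=\varphi_1\times\dots\times\varphi_k$ maps $(Y,Y')$ to $(\C^k,\C^k\setminus\{0\})$. The map induced by $\varphi_j$ on $H_2(\Delta_j,G_j)=H_1(G_j)$ is the winding number, which sends a cycle $\sum n_ee$ to $\sum n_es_e(\theta)$. By the naturality of the K\"unneth formula and Lemma \ref{lem:kappa}, the map $\varphi\circ\mu:(\Delta,\partial\Delta)\to(\C^k,\C^k\setminus\{0\})$ has degree $D(\theta)$. Its zeros correspond to the points of $V$ with argument $\theta$. They are nondegenerate when $\theta$ is a regular value of $\Arg|_V$, which holds almost everywhere by Sard's theorem.
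\end{proof}

\subsection{An inequality for products of sawtooth functions}

\begin{lemma}\label{lem:saw}
Let $H(t_1,\dots,t_k)=\sum_\nu c_\nu\prod_{j=1}^kB(t_j-p_{\nu j})$ be a finite sum with $p_{\nu j}\in\R/\Z$, $c_\nu\in\Z$ and $\sum c_\nu\neq0$. Then $\int_{(\R/\Z)^k}|H|\ge4^{-k}$.
\end{lemma}

A single product with coefficient one gives equality. The case $k=1$ is the estimate behind [Ni1, Proposition 4.3]. The inductive step borrows the usual proof of the Brunn--Minkowski inequality on the line; compare the use of sumset inequalities to count carries in [DSS].

\begin{proof}
We use induction on $k$. For $k=0$, $H$ is a nonzero integer. For $k\ge1$ and $t\in\R/\Z$ put
\[
w(t)=4^{k-1}\int_{(\R/\Z)^{k-1}}|H(t,\cdot)|,\qquad s(t)=\sum_\nu c_\nu B(t-p_{\nu1}).
\]
We must show that $\int w\ge\frac14$. The function $s$ is piecewise linear with nonzero slope, so its level sets are finite.

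Suppose that $t+a'=a+t'$ in $\R/\Z$. Then $B(t-p)+B(a'-p)-B(a-p)-B(t'-p)$ is an integer for every $p$. So $H(t,\cdot)+H(a',\cdot)-H(a,\cdot)-H(t',\cdot)$ is a sum of products in $k-1$ variables with integer coefficients, and these add up to $s(t)+s(a')-s(a)-s(t')$. By induction and the triangle inequality,
\begin{equation}\label{eq:four}
w(t)+w(a')+w(a)+w(t')<1\quad\Longrightarrow\quad s(t)+s(a')=s(a)+s(t').
\end{equation}

Fix $0<u<\frac12$ and put $A=\{w<u\}$, $A'=\{w<\frac12-u\}$. We claim that their measures satisfy $|A|+|A'|\le1$. We may assume that both sets are nonempty. For $a\in A$ and $a'\in A'$, the sets
\[
\{t\in A:s(t)<s(a)\}+a'\qquad\text{and}\qquad a+\{t'\in A':s(t')>s(a')\}
\]
are disjoint, because a common point $t+a'=a+t'$ would contradict \eqref{eq:four}. Let $s(a)$ tend to $\sup_As$ and $s(a')$ to $\inf_{A'}s$. Since the level sets of $s$ are null, the measures of the two sets tend to $|A|$ and $|A'|$, which proves the claim. Integrating it over $u$ gives $\int_0^{1/2}|\{w<u\}|\,du\le\frac14$. Hence
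\[
\int w\ \ge\ \int_0^{1/2}|\{w\ge u\}|\,du\ \ge\ \frac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A(a)]
For a tuple $\boldsymbol\ell=(\ell_1,\dots,\ell_k)$, where $\ell_j$ is an edge direction of $\Delta_j$, let $H_{\boldsymbol\ell}$ be the sum of the terms of $D$ with $e_j\parallel\ell_j$ for all $j$. Then $D=\sum H_{\boldsymbol\ell}$. The function $H_{\boldsymbol\ell}$ factors through the homomorphism
\[
\T^{2k}\to(\R/\Z)^k,\qquad\theta\mapsto\big(\langle\ell_j,\theta\rangle/2\pi\big)_j,
\]
which is surjective by general position. On $(\R/\Z)^k$ it is a sum of products as in Lemma \ref{lem:saw}, whose coefficients add up to $a(\boldsymbol\ell)$ by \eqref{eq:a}.

Averaging over the kernel of this homomorphism keeps exactly the Fourier modes in $\sum\Z\ell_j$. Since $B$ has mean zero, every mode of $H_{\boldsymbol\ell'}$ has the form $\sum m_j'\ell_j'$ with all $m'_j\neq0$. If such a mode equals $\sum m_j\ell_j$, general position gives $m_j'\ell_j'=m_j\ell_j$ for each $j$, so that $\boldsymbol\ell'=\boldsymbol\ell$. Therefore the average of $D$ is $H_{\boldsymbol\ell}$. If $a(\boldsymbol\ell)\neq0$, Proposition \ref{prop:degree} and Lemma \ref{lem:saw} give
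\begin{equation}\label{eq:chain}
\M(V)\ \ge\ \int_{\T^{2k}}|D|\ \ge\ \int_{\T^{2k}}D\sgn H_{\boldsymbol\ell}\ =\ \int_{\T^{2k}}|H_{\boldsymbol\ell}|\ \ge\ \frac{(2\pi)^{2k}}{4^k}=\pi^{2k}.
\end{equation}
The bound for the amoeba follows from \eqref{eq:basic}.
\end{proof}

\begin{remark}\label{rem:converse}
Asymmetry is exactly what the signed count can detect. If the $f_j$ are chosen so that every edge polynomial is $z^v(1+z^\ell)^{|e|}$, then $D=\sum_{\boldsymbol\ell}a(\boldsymbol\ell)\prod_jB(\langle\ell_j,\theta\rangle/2\pi-\frac12)$. So either $\int|D|\ge\pi^{2k}$ for all coefficients, or $D\equiv0$ for some, according as the tuple is asymmetric or not.
\end{remark}

\section{General position: the equality case}\label{sec:equality}

\begin{proof}[Proof of Theorem B]
Suppose first that every $\Delta_j$ is a polygon. The directions of the $k$ planes are independent, so $V$ is the pullback by an isogeny of a product of smooth curves $C_j\subset(\C^*)^2$. Their polygons have no parallel edges, hence are not centrally symmetric. By [Ni1, Theorem B], $M_-(C_j)\Vol(\A(C_j))\ge\pi^2$, with equality exactly for trinomials. This proves the theorem for polygons, and in particular that trinomials give equality. It remains to show, for $k\ge2$, that equality forces every $\Delta_j$ to be a polygon.

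Under equality, \eqref{eq:basic} shows that all the inequalities in \eqref{eq:chain} are equalities, for every $\boldsymbol\ell$ with $a(\boldsymbol\ell)\neq0$. So at almost every point of $\Arg(V)$ we have $D\neq0$, and all these $H_{\boldsymbol\ell}$ have the sign of $D$. As there are no parallel edges, each $H_{\boldsymbol\ell}$ is a single term $\kappa(e_1,\dots,e_k)\prod s_{e_j}$.

Fix edges $e_j$, with directions $\ell_j$, such that $\kappa(e_1,\dots,e_k)\neq0$. Since $\kappa$ is a cycle in each variable, for each $j$ there is an edge $e_j'\neq e_j$ such that the coefficient remains nonzero when $e_j$ alone is replaced by $e_j'$. Let $\ell'_j$ be its direction. Comparing the two terms, we see that $s_{e_j}s_{e_j'}$ has one fixed sign almost everywhere on $\Arg(V)$.

It follows that the map $V\to(\C^*)^2$, $z\mapsto(z^{\ell_j},z^{\ell_j'})$, is not dominant. Indeed, $s_{e_j}$ and $s_{e'_j}$, as functions of $\arg z^{\ell_j}$ and $\arg z^{\ell'_j}$, take each sign on some interval. If the map were dominant, their product would have the opposite sign on a nonempty open subset of $V$. The regular points of $\Arg|_V$ are dense, since $V$ is connected, the Jacobian is real analytic and $\M(V)>0$. So this open set would have an image of positive measure, a contradiction.

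Put $W_j=\R\ell_j+\R\ell_j'$, so that $\R^{2k}=\bigoplus W_j$. We claim that $\Delta_j$ is parallel to $W_j$. Suppose, say, that $\Delta_1$ has an edge direction $u_1$ with a nonzero component in $W_i$, $i\neq1$. For $j\ge2$ choose $u_j\in\{\ell_j,\ell_j'\}$, with $u_i$ not parallel to that component. Then $u_1,\dots,u_k$, $m_1=\ell_1$, $m_2=\ell_1'$ are independent, and we complete them to a basis by integer vectors $m_3,\dots,m_k$. The system
\[
f_1=\dots=f_k=0,\qquad z^{m_1}=b_1,\ \dots,\ z^{m_k}=b_k
\]
has positive mixed volume. We check that, for generic $b$, its initial system in a direction $w\in\Z^{2k}\setminus\{0\}$ has no solution in the torus. If $w$ is not orthogonal to all the $m_i$, one initial form is a monomial. Otherwise let $V_w$ be the zero set of the initial forms of the $f_j$. Its tropicalisation lies in the union of the $k$-dimensional spaces orthogonal to one edge of each $\Delta_j$, so $\dim V_w\le k$ by [BG, Theorem A]. Moreover $V_w$ is invariant under the one-parameter subgroup defined by $w$, along which the $z^{m_i}$ are constant. So the image of $V_w$ under $(z^{m_i})_i$ has dimension less than $k$, and misses a generic $b$.

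Only finitely many initial systems occur. By Bernstein's theorem [Be, Theorem B], the system therefore has a solution for generic $b$. This says that $(z^{\ell_1},z^{\ell_1'})$ is dominant on $V$, a contradiction.
\end{proof}

\section{Varieties of arbitrary degree}\label{sec:proj}

The parity argument of [Mik] and [Ni1] uses that a variety of odd degree meets every translate of $\R\PP^{2k}$. We replace $\R\PP^{2k}$ by a complex built from fibres of $\Arg$ which detects the degree modulo a prime $p$. The prime, and hence the size of the complex, may be large. We show that the complex can nevertheless be moved off any set of small density, the threshold being independent of $p$.

Put $m=2k+1$ and $\zeta=e^{2\pi i/p}$. Let $\Z/p$ act on $\C^m$ through multiplication by $\zeta$. For $a\in(\Z/p)^m$ let
\[
O_a=\{(r_0\zeta^{a_0},\dots,r_{m-1}\zeta^{a_{m-1}}):r_i\ge0\}\setminus\{0\}.
\]

\begin{proposition}\label{prop:avoid}
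Let $E\subset(\Z/p)^m$ be invariant under addition of $(1,\dots,1)$, with $|E|<(p/30)^m$. Let $K$ be a finite simplicial complex of pure dimension $m-1$ with a free action of $\Z/p$. Then there is a continuous equivariant map $K\to\bigcup_{a\notin E}O_a$.
\end{proposition}

The statement is in the spirit of Gromov's overlap theorem [Gr] and of the theorem of Austin and Moore [AM] that small cocycles of a compact group are coboundaries. The proof derives connectivity from a lower bound for Morse indices, a method also used, for a different problem, in [Zh, Section 9].

\subsection{A bound for the Morse index}

Let $X=(S^{p-1})^m$, with coordinates $x_{ia}$ for $0\le i<m$ and $a\in\Z/p$. For each $i$ the numbers $\nu_{ia}=x_{ia}^2$ form a probability vector. Put
\[
P=\sum_{a\in E}\prod_i\nu_{ia_i},\qquad\Phi=P\exp\Big(-\frac43\sum_{i,a}\nu_{ia}^{3/2}\Big).
\]
The function $\Phi$ is of class $C^2$ on $X$, and $e^{-4m/3}P\le\Phi\le P$.

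\begin{lemma}\label{lem:index}
At every critical point with $0<\Phi\le29^{-m}$, the Hessian of $\Phi$ has at least $m$ negative eigenvalues.
\end{lemma}

\begin{proof}
Consider a critical point with $\Phi>0$ at which the Hessian has $\iota<m$ negative eigenvalues. We show that $\Phi>29^{-m}$. We keep only the pairs $(i,a)$ with $\nu_{ia}>0$. Let $\lambda$ be the probability measure on $E$ with weights $\prod_i\nu_{ia_i}/P$, and let $\lambda_{ia}$ be its marginals. Put $S_i=\sum_a\nu_{ia}^{1/2}$ and $R_i=\sum_a\nu_{ia}^{3/2}$. The Cauchy--Schwarz inequality gives $R_iS_i\ge1$.

Vary $\nu_{ia}$ to $\nu_{ia}(1+th_{ia})$, where $h_i$ lies in the hyperplane $T_i=\{\sum_a\nu_{ia}h_{ia}=0\}$. The first derivative of $\log\Phi$ at $t=0$ is $\sum(\lambda_{ia}-2\nu_{ia}^{3/2})h_{ia}$. As it vanishes,
\begin{equation}\label{eq:crit}
\lambda_{ia}=\nu_{ia}\big(1+2\nu_{ia}^{1/2}-2R_i\big).
\end{equation}
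The second derivative is $C(h)-G(h)$, where
\[
C(h)=\operatorname{Var}_\lambda\Big(\sum_ih_{ia_i}\Big)\ge0,\qquad G(h)=\sum_{i,a}\big(\lambda_{ia}+\nu_{ia}^{3/2}\big)h_{ia}^2 .
\]
On $\bigoplus T_i$, the eigenvalues of $G-C$ relative to the positive definite form $G$ are at most one, and at most $\iota$ of them are positive. So their sum is at most $\iota$. The $T_i$ are mutually orthogonal for $G$, so this trace is the sum of the traces on the $T_i$. On $T_i$ we have $G-C\ge\sum_a\nu_{ia}^{3/2}h_{ia}^2$. The latter form lies between $0$ and $G$, so restricting it from the space of all $h_i$ to the hyperplane $T_i$ lowers its trace by at most one. By \eqref{eq:crit} and the Cauchy--Schwarz inequality, its trace on the whole space is
\[
\sum_a\frac{\nu_{ia}^{1/2}}{1+3\nu_{ia}^{1/2}-2R_i}\ \ge\ \frac{S_i^2}{S_i+3-2R_iS_i}\ \ge\ \frac{S_i^2}{S_i+1}.
\]
Hence $\sum_iS_i^2/(S_i+1)\le\iota+m<2m$. By convexity, the mean $S$ of the $S_i$ satisfies $S^2<2(S+1)$, that is, $S<1+\sqrt3$.

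For every $a\in E$ we have $P\ge\prod_i\nu_{ia_i}$. Taking logarithms and averaging with respect to $\lambda$ gives the first inequality in
\[
\log P\ \ge\ \sum_{i,a}\lambda_{ia}\log\nu_{ia}\ \ge\ \sum_{i,a}\nu_{ia}\log\nu_{ia}\ \ge\ -2\sum_i\log S_i\ \ge\ -2m\log S .
\]
The second follows from \eqref{eq:crit}, since $\nu_{ia}^{1/2}$ and $\log\nu_{ia}$ have nonnegative covariance with respect to $\nu_i$. The last two are Jensen's inequality. As $(1+\sqrt3)^2e^{4/3}<7.5\cdot3.8<29$, we conclude that $\Phi>29^{-m}$.
\end{proof}

\subsection{Avoiding the coamoeba}

\begin{proof}[Proof of Proposition \ref{prop:avoid}]
The group $\Z/p$ acts on $X$ by shifting the index $a$, and it preserves $P$ and $\Phi$. It fixes the point $x^0$ with all coordinates $p^{-1/2}$, and $\Phi(x^0)\le|E|/p^m<30^{-m}$.

Fix $\delta>0$ with $3\delta<30^{-m}$ and $3\delta e^{4m/3}<(2p)^{-m}$. On the compact set $\{\delta\le\Phi\le29^{-m}\}$, the conclusion of Lemma \ref{lem:index} is stable under $C^2$-small perturbations. Take a smooth invariant function $\Psi$ close to $\Phi$, a regular value $b_0$ close to $2\delta$, and a regular value $b_1$ close to the midpoint of $[30^{-m},29^{-m}]$. Then $X_1=\{\Psi\le b_1\}$ contains $x^0$, and $P<(2p)^{-m}$ on $X_0=\{\Psi\le b_0\}$. A further small perturbation between the two levels, which need not be invariant, gives a Morse function on $X_1\setminus X_0$ with all indices at least $m$. So $X_1$ is obtained from $X_0$, up to homotopy, by attaching cells of dimension at least $m$ [Mil, \S3], and the pair $(X_1,X_0)$ is $(m-1)$-connected.

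The constant map $K\to X_1$ with value $x^0$ is equivariant. Since the action on $K$ is free and $\dim K=m-1$, we can deform this map into $X_0$ equivariantly, one orbit of simplices at a time. We thus obtain continuous equivariant weights $\nu_{ia}$ on $K$ with $P<(2p)^{-m}$ everywhere.

After repeated barycentric subdivision, each $\nu_{ia}$ varies by at most $1/(2p)$ on each simplex. For every simplex $\sigma$, of dimension $i$, choose $a(\sigma)\in\Z/p$ such that $\nu_{i,a(\sigma)}\ge1/p$ at its barycentre. The choice can be made equivariant because the action is free. For a flag $\sigma_0\subset\dots\subset\sigma_{m-1}$ with $\dim\sigma_i=i$, at the vertex $\sigma_0$ we have
\[
\prod_i\nu_{i,a(\sigma_i)}\ge(2p)^{-m}>P ,
\]
so that $a=(a(\sigma_i))_i$ is not in $E$. Send the barycentre of each $i$-simplex $\sigma$ to $\zeta^{a(\sigma)}$ times the $i$-th basis vector of $\C^m$, and extend linearly on the barycentric subdivision. The simplex of the flag above is mapped into $O_a$.
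\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\Omega\subset\T^m$ be the set of $\theta$ for which the closed simplex $\{[r_0e^{i\theta_0}:\dots:r_{2k}e^{i\theta_{2k}}]:r_j\ge0\}$ meets $\overline V$. It is invariant under the diagonal circle. The boundary orbits contribute a null set, because $V$ is small at infinity. So $\Omega$ has normalised measure $\Vol(\Arg(V))/(2\pi)^{2k}$.

Suppose that this is less than $30^{-m}$, and let $p$ be a prime not dividing $d$. By averaging, $\Omega$ has density less than $30^{-m}$ in some coset of the $p$-torsion subgroup. After a multiplicative translation of $V$, the set $E$ of those $a$ for which the image of $O_a$ in $\PP^{2k}$ meets $\overline V$ therefore satisfies the hypotheses of Proposition \ref{prop:avoid}. Apply the proposition to the join $K$ of $m$ copies of $\Z/p$. We obtain a map
\[
g:L=K/(\Z/p)\longrightarrow\PP^{2k}\setminus\overline V .
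\]
It pulls back $\mathcal O(1)$ to the line bundle on $L$ associated with a faithful character of $\Z/p$. The $k$-th power of the Chern class of such a character is nonzero in $H^{2k}(B(\Z/p);\Z/p)$. This group injects into $H^{2k}(L;\Z/p)$, since $K$ is $(2k-1)$-connected. So $g^*h^k\neq0$ modulo $p$, where $h$ is the hyperplane class. On the other hand $d\,h^k$ is dual to $\overline V$, so it vanishes on $\PP^{2k}\setminus\overline V$. This contradicts $p\nmid d$. Hence $\Vol(\Arg(V))\ge c_k$.

Let $V^c$ be the complex conjugate of $V$. For almost every $x$, all the points $z$ of $V$ over $x$ are smooth and regular for $\Log$. The pairs $(z,\bar z)$ are then isolated solutions of the $2k$ equations $z_iw_i=e^{2x_i}$ on $V\times V^c$ [Ni1, Lemma 3.3]. These equations are hyperplane sections in the Segre embedding, in which $V\times V^c$ has degree $\binom{2k}kd^2$. So $N\le\binom{2k}kd^2$ almost everywhere by B\'ezout's theorem, and the bound for the amoeba follows from $\int N=\M(V)\ge c_k$.

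For the last assertion, a pullback by an isogeny turns the Newton polytopes into multiples of the standard simplex, and it preserves nondegeneracy and $\M$. Then \eqref{eq:basic} applies.
\end{proof}

\section{A quadric surface with small coamoeba}\label{sec:quadric}

\subsection{Reduction to the sign of a discriminant}

The projective surface of Theorem D misses the ten coordinate lines, so it meets every orbit in codimension at least two and is small at infinity. It is a smooth complete intersection where $z_4\neq0$. Set $z_4=1$, and let $\theta_0,\dots,\theta_3$ be independent and uniform modulo $\pi$, so that $\M(V_\varepsilon)=\pi^4\,\E N_\pi$.

Write $z_j=x_je^{i\theta_j}$ with $x\in\R^4$. The linear equation defines almost surely a real plane $L_\theta\subset\R^4$, and the other equation reads $q(x)=-1$, where $q(x)=\sum e^{2i\theta_j}x_j^2$. By smallness at infinity, almost surely no solution has a zero coordinate and $q$ has no zero on $L_\theta\setminus\{0\}$. A line of $L_\theta$ on which $\im q=0$ contributes two solutions if $q<0$ on it, and none if $q>0$. Adding $\pi/2$ to all the $\theta_j$ preserves $L_\theta$ and changes the sign of $q$. So $\E N_\pi$ is the expected number of such lines.

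Put $v_j=\sin2\theta_j$, so that $\im q=\sum v_jx_j^2$. The Pl\"ucker coordinates of $L_\theta$ are the complementary minors of its equations. By the Cauchy--Binet formula, the determinant of $\im q$ on $L_\theta$ is therefore a positive multiple of
\[
\disc=v_0\,b+\varepsilon^2\sum_{j=1}^3v_{j'}v_{j''}\sin^2(\theta_0-\theta_j),\qquad b=\sum_{j=1}^3v_j\sin^2(\theta_{j'}-\theta_{j''}),
\]
where $\{j,j',j''\}=\{1,2,3\}$. There are two lines if $\disc<0$ and none if $\disc>0$. Thus
\begin{equation}\label{eq:Mdisc}
\M(V_\varepsilon)=\pi^4\,(1-\E\sgn\disc).
\end{equation}

Put $\eta=\varepsilon^2/2$, $\sigma(v)=v_1v_2+v_2v_3+v_3v_1$ and $w=v_1^2+v_2^2+v_3^2$. Then
\[
\disc=\eta\sigma(v)+(b-\eta\sigma')\sin2\theta_0-\eta\sigma''\cos2\theta_0,
\]
where $\sigma',\sigma''$ do not depend on $\theta_0$, and $|\sigma(v)|,|\sigma'|,|\sigma''|\le w$. If $\eta w\le|b|/4$, the mean of $\sgn\disc$ over $\theta_0$ is
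\begin{equation}\label{eq:arcsin}
\frac2\pi\arcsin\frac{\eta\sigma(v)}{\sqrt{(b-\eta\sigma')^2+(\eta\sigma'')^2}}=\frac{2\eta}\pi\,\frac{\sigma(v)}{|b|}+O\Big(\frac{\eta^2w^2}{b^2}\Big).
\end{equation}

\subsection{Triangles with given directions}

Define $\rho\ge0$, $\psi$ and $\alpha_j$ by
\[
\sum_{j=1}^3e^{2i\theta_j}\sin^2(\theta_{j'}-\theta_{j''})=\rho e^{i\psi},\qquad\alpha_j=2\theta_j-\psi .
\]
Then $b=\rho\sin\psi$ and $v_j=\sin(\psi+\alpha_j)$. The quantities $\rho$ and $\alpha_j$ depend only on $\delta=(\theta_1-\theta_3,\theta_2-\theta_3)\in(\R/\pi\Z)^2$, while $\psi$ is uniform and independent of $\delta$.

Three distinct directions determine a triangle up to translation and real scaling. Up to a common complex factor, its sides are $u_j=\omega^j(1+t\omega^j)$, where $\omega=e^{2\pi i/3}$ and $t=re^{i\chi}\in\C\cup\{\infty\}$. The map $t\mapsto\delta$ is bijective outside null sets. Replacing $t$ by $1/\bar t$ changes the sign of $\delta$, and $\disc$ is invariant under $\theta\mapsto-\theta$. So we may, and do, condition on $r<1$. Put $\chi_j=\chi+2\pi j/3$ and $\Pi=\prod|u_j|^2=|1+t^3|^2$. Direct expansion gives
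\[
\sum u_j^2=6t,\qquad|\im(\bar u_{j'}u_{j''})|=\tfrac{\sqrt3}2(1-r^2),\qquad|u_j|^2=1+r^2+2r\cos\chi_j ,
\]
and $\im(e^{-i\chi}u_j^2)=-(1-r^2)\sin\chi_j$. Hence $\sin^2(\theta_{j'}-\theta_{j''})=\frac34(1-r^2)^2|u_j|^2/\Pi$, and
\begin{equation}\label{eq:rho}
\rho=\frac{9r(1-r^2)^2}{2\Pi},\qquad\sin\alpha_j=-\frac{(1-r^2)\sin\chi_j}{|u_j|^2}.
\end{equation}
With $A_j=\frac d{dt}\log(u_j/u_3)$, the Jacobian of $t\mapsto\delta$ is $|\im(\bar A_1A_2)|=\frac{3\sqrt3}2(1-r^2)/\Pi$. So $t$ has density $3\sqrt3(1-r^2)/(\pi^2\Pi)$ on the unit disc.

\begin{lemma}\label{lem:J}
The function $J=-\sigma(\sin\alpha_1,\sin\alpha_2,\sin\alpha_3)/\rho$ is nonnegative, and $\E J=\frac32-\frac{2\sqrt3}\pi$.
\end{lemma}

\begin{proof}
From $\sin\chi_{j'}\sin\chi_{j''}=-\frac14-\frac12\cos2\chi_j$ we get
\[
\sum_j|u_j|^2\sin\chi_{j'}\sin\chi_{j''}=-\tfrac34(1+r^2+2r\cos3\chi).
\]
By \eqref{eq:rho}, $J=(1+r^2+2r\cos3\chi)/(6r)\ge0$. The means over $\chi$ of $1/\Pi$ and of $\cos3\chi/\Pi$ are $1/(1-r^6)$ and $-r^3/(1-r^6)$. Therefore
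\[
\E J=\frac{\sqrt3}\pi\int_0^1\frac{1+r^2-2r^4}{1+r^2+r^4}\,dr=\frac{\sqrt3}\pi\Big(3\int_0^1\frac{(1+r^2)\,dr}{1+r^2+r^4}-2\Big).
\]
The substitution $y=r-1/r$ shows that the last integral is $\pi/(2\sqrt3)$.
\end{proof}

\begin{lemma}\label{lem:tail}
Put $Z=\max\big(1/\rho,\,1/(r|\sin\psi|)\big)$. Then $w/|b|\le28Z$ and $\Prob(Z>T)=O(1/T)$. As $T\to\infty$,
\[
\E\Big[\frac{\sigma(v)}{|b|}\,\mathbf 1_{Z\le T}\Big]=\Big(\frac{3(2\sqrt3-\pi)}{\pi^2}+o(1)\Big)\log T .
\]
\end{lemma}

\begin{proof}
Since $|\sin\chi_j|\le|u_j|\le2$, \eqref{eq:rho} gives $\sin^2\alpha_j/\rho\le32/(9r)$. Together with $v_j^2\le2\sin^2\psi+2\sin^2\alpha_j$, this gives $w/|b|\le(6+\frac{64}3)Z\le28Z$.

The continuous function $\rho$ of $\delta$ does not vanish when exactly two directions coincide. By \eqref{eq:rho}, its zeros are therefore the equilateral configurations $r=0$, near which it is comparable to the distance from the zero, and the point $\delta=0$. Near $\delta=0$ the triangle is almost flat, so $r$ is close to $1$, and
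\[
\rho=Q(\delta)\,(1+O(|\delta|)),\qquad Q(\delta)=\delta_1^2+\delta_2^2+(\delta_1-\delta_2)^2,\qquad\cos\alpha_j=1+O(|\delta|).
\]
The ellipse $\{Q<s\}$ has area $\pi s/\sqrt3$, hence probability $s/(\sqrt3\pi)$ for small $s$. So $\Prob(\rho<1/T)=O(1/T)$, and $1/\rho$ is integrable outside any neighbourhood of $\delta=0$. Also $\Prob(r|\sin\psi|<1/T)\le\E(1/r)/T$, and $\E(1/r)$ is finite. This proves the tail bound.

Finally, expand
\[
\frac{\sigma(v)}{|b|}=|\sin\psi|\,\frac{\sigma(\cos\alpha_1,\cos\alpha_2,\cos\alpha_3)}\rho-J\,\frac{\cos^2\psi}{|\sin\psi|}+(\text{a term odd in }\psi).
\]
The odd term has integral zero over $\{Z\le T\}$. By the description near $\delta=0$ and $\E|\sin\psi|=2/\pi$, the first term contributes
\[
\frac2\pi\cdot3\cdot\frac{\log T}{\sqrt3\pi}+O(1)=\frac{2\sqrt3}{\pi^2}\log T+O(1).
\]
The mean over $\psi$ of $\cos^2\psi/|\sin\psi|$, restricted to $|\sin\psi|\ge1/(rT)$, is $\frac2\pi\log^+(rT)+O(1)$. By dominated convergence and Lemma \ref{lem:J}, the second term contributes $-\big(\frac3\pi-\frac{4\sqrt3}{\pi^2}+o(1)\big)\log T$. Adding the two contributions gives the result.
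\end{proof}

\begin{proof}[Proof of Theorem D]
Take $T=1/(112\eta)$, so that \eqref{eq:arcsin} applies on $\{Z\le T\}$. By the tail bound, $\Prob(Z>T)=O(\eta)$ and $\eta^2\,\E[Z^2\mathbf 1_{Z\le T}]=O(\eta)$. Hence
\[
\E\sgn\disc=\frac{2\eta}\pi\,\E\Big[\frac{\sigma(v)}{|b|}\mathbf 1_{Z\le T}\Big]+O(\eta)=\Big(\frac{6(2\sqrt3-\pi)}{\pi^3}+o(1)\Big)\varepsilon^2\log\frac1\varepsilon .
\]
With \eqref{eq:Mdisc} this is the stated expansion, and $\M(V_\varepsilon)<\pi^4$ for small $\varepsilon$ because $\pi<2\sqrt3$.

Fix such an $\varepsilon$, and choose $\gamma<1$ with $\M(V_\varepsilon)<\gamma^3\pi^4$. Let $W$ be the product of $\lfloor k/2\rfloor$ copies of $V_\varepsilon$ and, if $k$ is odd, of the line $1+z+z'=0$. Then $\M(W)<\gamma^k\pi^{2k}$, since $3\lfloor k/2\rfloor\ge k$. Homogenise all the equations by one common variable, and consider their solutions in the translate $e^{i\theta}\R\PP^{2k}$. For almost every $\theta$, a nonzero solution of the equations of one factor has no zero coordinate. In particular the common variable is nonzero, and so every solution of the whole system lies in the torus. For almost every $\theta$ these solutions are also transverse. Since $\R\PP^{2k}$ is compact, their number is unchanged by a sufficiently small perturbation of the coefficients.

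Now let $W_i$ be nondegenerate smooth complete intersections of the same degrees, with all coefficients nonzero, whose equations tend to those of $W$. Their functions $N_\pi$ are bounded almost everywhere by $M_+$, which does not depend on $i$, and they converge almost everywhere to that of $W$. So $\M(W_i)\to\M(W)$, and $V=W_i$ has the required property for large $i$.
\end{proof}

\section{An example and open problems}\label{sec:open}

By Theorem D, the coamoeba bound of Theorem A fails without general position, even for simplices. For other polytopes without parallel edges there may be no positive bound at all.

\begin{example}
Let $f_1=1+z_1+z_2$ and $f_2=(1+z_3)(1+z_4)+\varepsilon(z_1^{-1}+z_1^2)z_3z_4$. They define a smooth complete intersection $V$, and neither Newton polytope has two parallel edges. After inverting $z_3$ and $z_4$, the fibres of $V$ over the line $\{f_1=0\}$ are the curves $(1+z)(1+z')=-\varepsilon(z_1^{-1}+z_1^2)$. Their multivolumes are at most $2\pi^2$ and tend to zero with $\varepsilon$, by the proof of [Ni1, Proposition 4.7]. By [Ni1, Theorem 7.1], $\M(V)$ is the integral of these multivolumes against a fixed finite measure on the line. So $\Vol(\A(V))\le\M(V)\to0$.
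\end{example}

Three questions remain. First, we have not described all the tuples for which $\M(V)\ge\pi^{2k}$. In general position, asymmetry is necessary for a bound on the signed count (Remark \ref{rem:converse}), but we do not know whether it is necessary for the bound on $\M$. Second, by Theorems C and D, the infimum of $\M(V)/\pi^{2k}$ over nondegenerate complete intersections of all degrees in $\PP^{2k}$ lies between $\frac1{30}225^{-k}$ and $\gamma^k$ for $k\ge2$. We do not know the exact exponential rate. Third, Theorem D concerns the coamoeba only. Since \eqref{eq:basic} need not be an equality, the amoeba bound $\Vol(\A(V))\ge\pi^{2k}/M_-(V)$ might still hold for these varieties, and we have proved it only with $c_k$ in place of $\pi^{2k}$.

\begin{thebibliography}{DSS}

\bibitem[AM]{AM} T. Austin and C. C. Moore, \emph{Continuity properties of measurable group cohomology}, Math. Ann. 356 (2013), 885--937.

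\bibitem[Be]{Be} D. N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem[BG]{BG} R. Bieri and J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem[DSS]{DSS} P. Diaconis, X. Shao and K. Soundararajan, \emph{Carries, group theory, and additive combinatorics}, Amer. Math. Monthly 121 (2014), 674--688.

\bibitem[Fo]{Fo} J. Forsg\aa rd, \emph{On dimer models and coamoebas}, arXiv:1602.01826.

\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[GK]{GK} O. A. Gelfond and A. G. Khovanskii, \emph{Toric geometry and Grothendieck residues}, Mosc. Math. J. 2 (2002), 99--112.

\bibitem[Gr]{Gr} M. Gromov, \emph{Singularities, expanders and topology of maps. Part 2}, Geom. Funct. Anal. 20 (2010), 416--526.

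\bibitem[HS]{HS} B. Huber and B. Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems}, Math. Comp. 64 (1995), 1541--1555.

\bibitem[Jo]{Jo} P. Johansson, \emph{The argument cycle and the coamoeba}, Complex Var. Elliptic Equ. 58 (2013), 373--384.

\bibitem[Mik]{Mik} G. Mikhalkin, \emph{Amoebas of half-dimensional varieties}, arXiv:1412.4658.

\bibitem[Mil]{Mil} J. Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem[Ni1]{Ni1} M. Nisse, \emph{On the volume of amoebas of complete intersections}, arXiv:2611.20829.

\bibitem[Ni2]{Ni2} M. Nisse, \emph{The topology of the amoeba map and maximal volume}, arXiv:2611.02496.

\bibitem[PR]{PR} M. Passare and H. Rullg\aa rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004), 481--507.

\bibitem[Zh]{Zh} G. Zhang, \emph{Sharp logarithmic-product bounds for list replicability of sign matrices}, arXiv:2611.10408.

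\end{thebibliography}

\end{document}
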